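\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Np}{\mathrm{N}\mathfrak{p}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}

\title{Prescribing many valuations of the order\\ of the reductions of an algebraic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an element $a$ of a number field and one fixed prime $\ell$, Perucca computed the density of the primes $\p$ for which the order of $a$ modulo $\p$ has a given $\ell$-adic valuation. We count the primes of norm at most $x$ and allow an arbitrary joint condition on the valuations at all primes $\ell\leq y$. We show that the total error lies between two powers of $u^{-u}+x^{-1}$, where $x=y^u$. So the densities give the correct count exactly in the range $y=x^{o(1)}$, and for fixed $y$ we save a power of $x$. The same holds for points on semiabelian varieties. The analytic input is the recent zero-free half-plane for Dedekind zeta functions.
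\end{abstract}

\section{Introduction}

Consider a number field $K$ and an element $a\in K^\times$ which is not a root of unity. For a prime number $\ell$, Perucca \cite{Perucca} evaluated the density $D_\ell(a,n)$ of the primes $\p$ of $K$ for which the order of $(a\bmod\p)$ has $\ell$-adic valuation $n$. We ask how well such densities describe the primes of norm at most $x$, and for how many primes $\ell$ they do so simultaneously.

Let $\Sigma$ be a finite set of prime numbers. The \emph{$\Sigma$-part} of a positive integer is its largest divisor composed of primes in $\Sigma$. Consider the primes $\p$ for which the order of $(a\bmod\p)$ has $\Sigma$-part $m$. Let $D_\Sigma(m)$ be their natural density, and let $\pi_\Sigma(x,m)$ count those of norm at most $x$. We study the total error
$$\Delta_\Sigma(x)=\sum_{m\geq 1}\Big|\,\frac{\pi_\Sigma(x,m)}{\Li(x)}-D_\Sigma(m)\Big|\,.$$
Whatever joint condition is imposed on the valuations of the order at the primes in $\Sigma$, the number of $\p$ satisfying it differs from the predicted value by at most $\Delta_\Sigma(x)\Li(x)$. If $\Sigma$ consists of all primes $\ell\leq y$, we write $\Delta(x,y)$. Throughout, $x\geq3$, $2\leq y\leq x$, and $u=\log x/\log y$.

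We fix a number $\theta\in[\frac12,1)$ such that
\begin{equation}\label{Z}
\text{no Dedekind zeta function has a zero with $\re s>\theta$.}
\end{equation}
By a theorem of Cureton and Thorner \cite[thm.~1.1]{CT}, which builds on \cite{OpenAI} (see also \cite{Liu}), one may take $\theta=31/32$. This theorem is at present available as a preprint, and we use it as an external input. The generalized Riemann hypothesis (GRH) is the case $\theta=1/2$; we do not assume it.

\begin{thm}\label{intro1}
For every $\eps>0$ we have, uniformly in $x$ and $y$,
$$\big(u^{-u}+x^{-1}\big)^{1+\eps}\;\ll\;\Delta(x,y)\;\ll\;\big(u^{-u}+x^{-1}\big)^{1-\theta-\eps}\,.$$
\end{thm}

If $y\log y\leq\log x$, then $u^{-u}\leq x^{-1}$. In particular, the set of primes studied in \cite{Perucca} has counting function
$$D_\ell(a,n)\Li(x)+O(x^{\theta+\eps})\,.$$
For example, $2$ has odd order modulo $\frac{7}{24}\Li(x)+O(x^{31/32+\eps})$ of the primes up to $x$. The input \eqref{Z} cannot be weakened. Indeed, summing over $m$, the upper bound for $y=2$ implies the prime ideal theorem for $K$ with error $O(x^{\theta+\eps})$, and hence that the zeta function of $K$ has no zero with $\re s>\theta$.

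We can also determine all the sets of primes for which the densities are simultaneously valid:

\begin{thm}\label{intro2}
Let $\Sigma(x)$ be a finite set of primes depending on $x$. As $x\to\infty$, we have $\Delta_{\Sigma(x)}(x)\to0$ if and only if
$$\sum_{\ell\in\Sigma(x),\ \ell>x^\delta}\frac1\ell\longrightarrow0\qquad\text{for every $\delta>0$.}$$
\end{thm}

The definition of $\Delta(x,y)$ makes sense for a point on an algebraic group, and we prove:

\begin{thm}\label{intro3}
Let $A$ be a semiabelian variety over $K$, and let $a\in A(K)$ have infinite order. There are $c_1,c_2>0$, depending only on $\dim A$, such that
$$\big(u^{-u}+x^{-1}\big)^{c_1}\;\ll\;\Delta(x,y)\;\ll\;\big(u^{-u}+x^{-1}\big)^{c_2}\,.$$
In particular, as $x\to\infty$ we have $\Delta(x,y)\to0$ if and only if $y=x^{o(1)}$. If $A$ is a split torus, we may take $c_1=1+\eps$ and $c_2=1-\theta-\eps$.
\end{thm}

Split tori cover the finitely generated subgroups of $K^\times$, because the reduction of $\langle a_1,\dots,a_r\rangle$ has the same order as that of the point $(a_1,\dots,a_r)$ of $\Gm^r$.

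These densities were first computed by Hasse \cite{Hasse} for $K=\Q$. After \cite{Perucca}, they were computed for finitely generated groups by Debry and Perucca \cite{DP}. For products of tori and abelian varieties they were expressed as integrals by Jones and Rouse \cite{JR}, Lombardo and Perucca \cite{LP}, and Bruin and Perucca \cite{BP}. In these papers the set $\Sigma$ is fixed, and the results are densities without error term. For divisibility of the order by a fixed integer, Wiertelak \cite{Wiertelak} obtained the error $x(\log x)^{-3+o(1)}$ over $\Q$, and Sgobba \cite{Sgobba} obtained $x(\log x)^{-4/3+o(1)}$ for an element of any number field. Power savings under GRH appear in \cite{Moree,Sgobba}.

Once \eqref{Z} is available, a power saving for $a\in K^\times$ and one fixed $\ell$ follows as it does under GRH. The main point of the present paper is the uniformity in $\Sigma$, together with the lower bounds showing that its range is optimal. Our pattern is the Kubilius model for the small prime factors of an integer, for which Tenenbaum \cite{Tenenbaum} proved the bound $u^{-u}+x^{-1+\eps}$; Ford \cite{Ford} treated shifted primes. The idea of sieving for each value of the smooth part comes from that theory. Zero-free half-planes were used earlier, as a hypothesis, by Murty and Saidak \cite{MS} for the Erd\H os--Kac law of the order, and by David and Wu \cite{DW} for sieving the number of points on reductions of elliptic curves.

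We do not determine the true exponent of $u^{-u}$ in theorem~\ref{intro1}. Nor do we describe the prime factors of the order that exceed $x^\delta$. For this reason we do not remove GRH from Ziegler's theorem \cite{Ziegler} on the order in residue classes.

Section~\ref{cheb} records the form of the Chebotarev theorem that we need. In section~\ref{galois} we view the valuations of the order as functions on the Galois group. Section~\ref{sieve} contains a sieve inequality. The upper and lower bounds in theorems~\ref{intro1} and~\ref{intro3} are proved in sections~\ref{upper} and~\ref{lower}, and theorem~\ref{intro2} in section~\ref{sets}.

\subsection*{Notation}

The letter $\ell$ denotes a prime number, $v_\ell$ the valuation with $v_\ell(\ell)=1$, and $\mu$ the M\"obius function. We put $\Li(x)=\int_2^x dt/\log t$. We write $d_L$ for the absolute value of the discriminant of a number field $L$, and $\PP$ for the Haar probability measure on $G_K=\Gal(\bar K/K)$. The finitely many primes at which the reduction is not defined are always omitted. Unless stated otherwise, implied constants depend only on $K$, $A$, $a$, $\theta$ and $\eps$.

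\section{The Chebotarev theorem}\label{cheb}

For $\theta=1/2$ the following lemma is due to Lagarias and Odlyzko \cite{LO}. For general $\theta$, see also Frei, Sofos and Widmer \cite{FSW}.

\begin{lem}\label{chebotarev}
Let $L/E$ be a Galois extension of number fields, and let $C$ be a conjugacy class of $\Gal(L/E)$. The number of unramified primes of $E$ of norm at most $x$ with Frobenius class $C$ is
$$\frac{\#C}{[L:E]}\Li(x)+O\big(x^\theta(\log d_L+[L:\Q]\log x)\big)\,,$$
where the implied constant depends only on $\theta$.
\end{lem}
\begin{proof}
Put $\mathcal L=\log d_L+[L:\Q]\log x$. The explicit formula \cite[thm.~7.1]{LO}, with $T=x$, gives for the Chebyshev function of the class
$$\Big|\psi_C(x)-\frac{\#C}{[L:E]}\,x\Big|\ll\sum_{|\im\rho|<x}\Big|\frac{x^\rho}{\rho}\Big|+\sum_{|\rho|<1/2}\frac1{|\rho|}+\mathcal L\log x\,,$$
where $\rho$ runs over the non-trivial zeros of the zeta function of $L$. By \eqref{Z} and the functional equation we have $1-\theta\leq\re\rho\leq\theta$. For $|t|\leq x$ there are $O(\mathcal L)$ zeros with $|\im\rho-t|\leq1$ by \cite[lem.~5.4]{LO}. So the right-hand side is $O(x^\theta\mathcal L\log x)$. The higher powers of primes contribute $O([L:\Q]\sqrt x)$, and we conclude by partial summation.
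\end{proof}

Suppose that $L/K$ is Galois and unramified outside a fixed finite set and the divisors of an integer $d\geq 1$. Then \cite[prop.~5]{SerreCheb} gives
\begin{equation}\label{disc}
\log d_L\ll[L:K]\log\big(2d\,[L:K]\big)\,.
\end{equation}

\section{The order and the Galois action}\label{galois}

Let $A$ be an extension of an abelian variety $B$ by a torus, and let $a\in A(K)$ have infinite order. The Tate module $T_\ell$ of $A$ has rank $b\leq2\dim A$. We write $K^{(N)}=K(A[N],N^{-1}a)$. This is a Galois extension of $K$ of degree at most $N^{b(b+1)}$. It is unramified outside the divisors of $N$ and a fixed finite set $S$, away from which $A$ and $a$ have good reduction.

We will apply three known results. For $A=\Gm$ only the first is needed.

\begin{thm}\label{known}
\begin{enumerate}
\item \emph{(Serre \cite[th.~1]{SerreInd})} Let $\rho_\ell:G_K\to\GL_r(\Z_\ell)$ be continuous representations, with $r$ independent of $\ell$. Suppose that, after a finite extension of $K$, the inertia group at every $\p\nmid\ell$ has pro-$\ell$ image under $\rho_\ell$, and that this image is trivial for $\p$ outside a finite set independent of $\ell$. Then some open subgroup $H$ of $G_K$ maps onto $\prod_\ell\rho_\ell(H)$.
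\item \emph{(Serre, see \cite[th.~3]{Wintenberger})} There is an integer $c\geq1$ such that, for every $\ell$, the image of $G_K$ acting on the $\ell$-adic Tate module of $B$ contains the scalars $(\Z_\ell^\times)^c$.
\item \emph{(Ribet, Bertrand \cite[thm.~1]{Bertrand})} If $A$ is an absolutely simple abelian variety, the index of $\Gal(K^{(N)}/K(A[N]))$ in $A[N]$ is bounded independently of $N$.
\end{enumerate}
\end{thm}

\subsection{One prime $\ell$}

We use the arboreal representation of \cite{JR,LP}. Choose points $\alpha_k$ with $\alpha_0=a$ and $\ell\alpha_{k+1}=\alpha_k$. For $\sigma\in G_K$ put $t_\ell(\sigma)=(\sigma\alpha_k-\alpha_k)_k\in T_\ell$ and
$$j_\ell(\sigma)=\Big\lceil\frac1b\,v_\ell\big(\det(\sigma-1\mid T_\ell)\big)\Big\rceil\,.$$
If $j_\ell(\sigma)$ is finite, let $\ell^{n_\ell(\sigma)}$ be the order of $t_\ell(\sigma)$ in the finite group $T_\ell/(\sigma-1)T_\ell$. Thus $0\leq n_\ell\leq bj_\ell$.

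\begin{lem}\label{frob}
The functions $j_\ell$ and $n_\ell$ are invariant under conjugation. For integers $j,n\geq0$, the condition $(j_\ell,n_\ell)=(j,n)$ depends only on the restriction of $\sigma$ to $K^{(\ell^{bj+1})}$. If $\sigma$ is a Frobenius element at a prime $\p\notin S$ with $\p\nmid\ell$, then $j_\ell(\sigma)$ is finite and $n_\ell(\sigma)$ is the $\ell$-adic valuation of the order of $(a\bmod\p)$.
\end{lem}
\begin{proof}
Another choice of the $\alpha_k$ changes $t_\ell(\sigma)$ by an element of $(\sigma-1)T_\ell$. Computing $t_\ell(\tau\sigma\tau^{-1})$ with the points $\tau\alpha_k$ gives $\tau t_\ell(\sigma)$, which proves the invariance. The condition $j_\ell=j$ can be read modulo $\ell^{bj+1}$, and it implies $\ell^{bj}T_\ell\subseteq(\sigma-1)T_\ell$. This gives the second assertion.

A Frobenius element fixes no non-zero vector of $T_\ell$, because the group of points over the residue field is finite. We have $\ell^nt_\ell(\sigma)\in(\sigma-1)T_\ell$ if and only if $\sigma$ fixes a compatible sequence of $\ell$-power division points of $\ell^na$. This means that $(\ell^na\bmod\p)$ is infinitely $\ell$-divisible in that finite group, or equivalently that its order is coprime to $\ell$.
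\end{proof}

\begin{lem}\label{tail}
We have $\PP(j_\ell\geq j)\ll\ell^{-j}$, uniformly in $\ell$ and $j\geq1$. In particular $j_\ell$ is finite almost everywhere.
\end{lem}
\begin{proof}
If $j_\ell(\sigma)\geq j$, then some eigenvalue $e$ of $\sigma$ satisfies $v_\ell(e-1)>j-1$.

The eigenvalues coming from the torus have the form $\chi(\sigma)\xi$, where $\chi$ is the cyclotomic character and $\xi$ is a root of unity of bounded order. For each $\xi$, the inequality confines $\chi(\sigma)$ to at most one class modulo $\ell^j$. The image of $\chi$ has index at most $[K:\Q]$ in $\Z_\ell^\times$, so this event has measure $O(\ell^{-j})$.

For the eigenvalues coming from $B$, fix the action of $\sigma$ and multiply it by a scalar $\lambda\in(\Z_\ell^\times)^c$, as theorem~\ref{known} allows. The inequality confines $\lambda$ to at most $b$ classes modulo $\ell^j$. Since $(\Z_\ell^\times)^c$ has index at most $2c$ in $\Z_\ell^\times$, these $\lambda$ have proportion $O(\ell^{-j})$. We conclude by the invariance of the Haar measure.
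\end{proof}

\subsection{Several primes}

\begin{lem}\label{indep}
There is a finite Galois extension $F/K$ with the following property. For every conjugacy class $C$ of $\Gal(F/K)$, the pairs $(j_\ell,n_\ell)$, as $\ell$ varies, are independent for the conditional measure $\PP_C=\PP(\,\cdot\mid\sigma|_F\in C)$.
\end{lem}
\begin{proof}
The action on $T_\ell$ and the cocycle $t_\ell$ define $\rho_\ell:G_K\to\GL_{b+1}(\Z_\ell)$. Over a finite extension the torus splits and $B$ is semistable. The inertia groups at $\p\nmid\ell$ then act unipotently, so their images are pro-$\ell$. Thus the first part of theorem~\ref{known} applies.

Put $\rho=(\rho_\ell)_\ell$, and let $V_\ell$ be the group of elements of $\rho(G_K)$ which are trivial away from $\ell$. The subgroup $\prod_\ell V_\ell$ of $\rho(G_K)$ is normal, and it is open because it contains $\prod_\ell\rho_\ell(H)$. Let $F$ be the fixed field of its preimage. On a coset $\sigma_0G_F$ the map $\rho$ is uniformly distributed on $\prod_\ell\rho_\ell(\sigma_0)V_\ell$, so its coordinates are independent. By lemma~\ref{frob}, conjugate cosets give the same joint law for the pairs $(j_\ell,n_\ell)$.
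\end{proof}

We enlarge $S$ so that it contains the primes ramifying in $F$. By a \emph{basic set} we mean a subset of $G_K$ defined by a condition $\sigma|_F\in C$ together with, for each of finitely many primes $\ell$, one of the following:
\begin{itemize}
\item a condition $(j_\ell,n_\ell)=(j,n)$ with $0\leq n\leq bj$, to which we give the weight $\ell^{\max(j,1)}$;
\item the condition $j_\ell\geq1$, to which we give the weight $\ell$.
\end{itemize}
The \emph{weight} of the basic set is the product of these weights. We put $h=0$ if $A$ is a split torus, and $h=2b(b+1)^2$ otherwise.

\begin{lem}\label{count}
Let $\mathcal E$ be a basic set of weight $d$. The number of primes $\p\notin S$ with $\p\nmid d$ and $\Np\leq x$ whose Frobenius elements lie in $\mathcal E$ is
$$\PP(\mathcal E)\Li(x)+O\big(d^{h+\eps}x^\theta\log x\big)\,.$$
\end{lem}
\begin{proof}
\emph{The general case.} By lemma~\ref{frob}, the set $\mathcal E$ is the preimage of a union of conjugacy classes of $\Gal(L/K)$, where $L=FK^{(d^{b+1})}$. There are at most $[L:K]\ll d^{b(b+1)^2}$ classes. By lemma~\ref{chebotarev} and \eqref{disc}, each of them gives an error $O([L:K]x^\theta\log(dx))$.

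\emph{The case of a split torus.} Write $a=(a_1,\dots,a_b)$. For $e\mid d'$ let $K_{d',e}$ be generated over $K$ by the $d'$-th roots of unity and the $e$-th roots of $a_1,\dots,a_b$. Here $j_\ell=v_\ell(\chi-1)$, and $j_\ell-n_\ell$ is the largest $i\leq j_\ell$ such that $t_\ell\in\ell^iT_\ell$. So the two conditions $j_\ell\geq j$ and $j_\ell-n_\ell\geq i$ together say that $\sigma$ is trivial on $K_{\ell^{\max(i,j)},\ell^i}$. Taking differences in $i$ and $j$, we write the indicator function of $\mathcal E$ as a signed sum of at most $\prod_{\ell\mid d}4\ll d^{\eps/2}$ indicator functions of sets
$$\mathcal E'=\{\sigma:\ \sigma|_F\in C,\ \sigma|_E=1\}\,,\qquad E=K_{d',e}\,,\quad e\mid d'\mid d^2\,.$$

Put $L=EF$, and let $C'$ be the set of elements of $\Gal(L/E)$ whose restriction to $F$ lies in $C$. It is a union of $O(1)$ conjugacy classes, and $\PP(\mathcal E')=\#C'/[L:K]$. Above each prime of $K$ counted for $\mathcal E'$ there are $[E:K]$ primes of $E$, of the same norm and with Frobenius in $C'$. Any other prime of $E$ of norm at most $x$ with Frobenius in $C'$ lies above $S$, above a divisor of $d$, or above a prime of norm at most $\sqrt x$. There are $O([E:K](\sqrt x+\log d))$ of these. We apply lemma~\ref{chebotarev} to $L/E$, use \eqref{disc}, and divide by $[E:K]$. The error for $\mathcal E'$ is then $O(x^\theta\log(dx))$.
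\end{proof}

\section{A sieve inequality}\label{sieve}

For $\alpha\geq0$ and $\ell\leq y$, convexity gives $\ell^\alpha-1\leq(y^\alpha-1)\log\ell/\log y$. Hence
\begin{equation}\label{convex}
\sum_{\ell\leq y}\frac{\ell^\alpha-1}{\ell}\ll y^\alpha\,.
\end{equation}
The next result is the lower bound in the fundamental lemma of the beta sieve (see \cite[ch.~6]{FI}). We include the proof because we need the error term in a particular form.

\begin{lem}\label{fund}
Let $\kappa\geq1$ and $Q>0$. Let $P$ be a product of distinct primes from the interval $(2\kappa,y]$, and let $g$ be a multiplicative function with $0\leq g(\ell)\leq\kappa/\ell$ for $\ell\mid P$. There is a set $\mathcal D$ of divisors $k\leq Q$ of $P$ such that:
\begin{enumerate}
\item for $N\mid P$, the sum $\sum_{k\in\mathcal D,\,k\mid N}\mu(k)$ is at most $1$ if $N=1$, and at most $0$ otherwise;
\item for every $\alpha\geq0$ we have, with a constant $c_0$ depending only on $\kappa$,
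$$\sum_{k\in\mathcal D}\mu(k)g(k)\geq\big(1-Q^{-\alpha}e^{c_0y^\alpha}\big)\prod_{\ell\mid P}(1-g(\ell))\,.$$
\end{enumerate}
\end{lem}
\begin{proof}
Put $\beta=12\kappa$, and note that $y^{\alpha\beta}\leq e^{\beta y^\alpha}$. If $Q<y^\beta$, we may therefore take $\mathcal D$ empty. Suppose that $Q\geq y^\beta$. Write the divisors of $P$ as $k=p_1\cdots p_r$ with $p_1>\dots>p_r$. Let $\mathcal D$ consist of those for which $p_1\cdots p_i\cdot p_i^\beta\leq Q$ for all even $i$ with $2\leq i\leq r$. For $k\in\mathcal D$ we then have
\begin{equation}\label{chain}
p_1\cdots p_{i-1}\,p_i^\beta\leq Q\qquad\text{for all $1\leq i\leq r$,}
\end{equation}
and in particular $k\leq Q$. Let $\partial$ be the set of $k=p_1\cdots p_r\notin\mathcal D$ with $k/p_r\in\mathcal D$. For such $k$ the number $r$ is even.

Group the divisors of $N$ outside $\mathcal D$ according to their unique initial segment in $\partial$. We get
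$$\sum_{k\mid N}\mu(k)=\sum_{k\in\mathcal D,\,k\mid N}\mu(k)+\#\{k\in\partial:\ k\mid N,\ \text{$N$ has no prime factor below $p_r$}\}\,,$$
which proves the first assertion. Now average this identity over $N$, letting each $\ell\mid P$ divide $N$ independently with probability $g(\ell)$. We find that $\sum_{k\in\mathcal D}\mu(k)g(k)=(1-R)\prod_{\ell\mid P}(1-g(\ell))$, where
$$R=\sum_{k\in\partial}g(k)\prod_{\ell\mid P,\ \ell\geq p_r}(1-g(\ell))^{-1}\,.$$

Let $k\in\partial$ have $r$ prime factors, so that $k>Qy^{-\beta}$. Put $Q_i=Q/(p_1\cdots p_i)$. By \eqref{chain} we have $Q_i\geq Q_{i-1}^{1-1/\beta}$ for $1\leq i<r$, while $p_r^{\beta+1}>Q_{r-1}$. Since $Q\geq y^\beta$, it follows that $p_r>y_r:=y^{(1-1/\beta)^r}$. Mertens' theorem and \eqref{convex} give
$$\sum_{\ell\mid P,\ \ell>y_r}g(\ell)\leq\frac r6+O(1)\,,\qquad H_r:=\sum_{\ell\mid P,\ \ell>y_r}g(\ell)\ell^\alpha\leq\frac r6+O(y^\alpha)\,.$$
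As $g(\ell)\leq1/2$, the product in the definition of $R$ is $O(e^{r/3})$. Using $H_r^r/r!\leq4^{-r}e^{4H_r}$, we obtain
$$R\ll\Big(\frac{y^\beta}{Q}\Big)^{\alpha}\sum_{r\geq1}e^{r/3}\,\frac{H_r^r}{r!}\leq Q^{-\alpha}e^{O(y^\alpha)}\sum_{r\geq1}\Big(\frac e4\Big)^r\,,$$
with constants depending only on $\kappa$.
\end{proof}

\section{The upper bound}\label{upper}

\begin{thm}\label{thmupper}
For every finite set $\Sigma$, the density $D_\Sigma(m)$ exists and equals $\PP\big(\prod_{\ell\in\Sigma}\ell^{n_\ell}=m\big)$. For every $\eps>0$ we have
$$\Delta(x,y)\ll\big(u^{-u}+x^{-1}\big)^{\frac{1-\theta}{h+1}-\eps}\,.$$
\end{thm}
\begin{proof}
The bound is trivial for $u<2$, so let $u\geq2$. We discard the primes in $S$ and those above some $\ell\leq y$. Their number is $O(\sqrt x)$, so lemma~\ref{count} is not affected. Put $\eta=\frac{1-\theta}{h+1}-\eps$ and $X=x^\eta$, where $\eps$ is so small that $\eta>2\eps$. Let $0\leq\alpha\leq1-\eps$ be a parameter. By lemma~\ref{tail} there is $\kappa\geq1$ such that $\PP_C(j_\ell\geq j)\leq\kappa\ell^{-j}$ for all $C$, $\ell$ and $j$.

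A \emph{pattern} $z$ consists of a class $C$ of $\Gal(F/K)$ and, for each $\ell\leq y$, of integers $j(\ell)$ and $n(\ell)$ with $0\leq n(\ell)\leq bj(\ell)$. Put $w(z)=\prod_{\ell\leq y}\ell^{j(\ell)}$. Let $\PP(z)$ be the measure of the set of $\sigma$ with $\sigma|_F\in C$ and $(j_\ell,n_\ell)=(j(\ell),n(\ell))$ for all $\ell\leq y$. Let $\nu(z)\Li(x)$ be the number of primes of norm at most $x$ with Frobenius in this set. We have $\sum_z\PP(z)=1$, and lemma~\ref{chebotarev} gives $\sum_z\nu(z)=1+O(x^{\theta-1}\log^2x)$. Therefore
\begin{equation}\label{oneside}
\sum_z|\nu(z)-\PP(z)|=2\sum_z\max\big(0,\PP(z)-\nu(z)\big)+O(X^{-1})\,,
\end{equation}
and we only need lower bounds for $\nu(z)$.

\emph{Sieving one pattern.} Let $P$ be the product of the primes $2\kappa<\ell\leq y$ with $j(\ell)=0$. For $k\mid P$, let $\mathcal E_k$ be the basic set defined by $\sigma|_F\in C$, by the conditions of $z$ at the primes $\ell\leq y$ not dividing $P$, and by $j_\ell\geq1$ for $\ell\mid k$. Its weight is $O(w(z)k)$. Putting $g(\ell)=\PP_C(j_\ell\geq1)$, we have by lemma~\ref{indep}
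$$\PP(\mathcal E_k)=\PP(\mathcal E_1)g(k)\,,\qquad\PP(z)=\PP(\mathcal E_1)\prod_{\ell\mid P}(1-g(\ell))\,.$$
Let $\mathcal D_z$ be the set given by lemma~\ref{fund} for $Q=X/w(z)$. For a prime with Frobenius in $\mathcal E_1$, let $N$ be the product of the $\ell\mid P$ with $j_\ell\geq1$. The prime has pattern $z$ exactly when $N=1$. Summing the first inequality of lemma~\ref{fund} over these primes, and then using lemma~\ref{count} and the second inequality, we get
\begin{equation}\label{onepattern}
\PP(z)-\nu(z)\leq\PP(z)\,w(z)^\alpha X^{-\alpha}e^{c_0y^\alpha}+O\big(\#\mathcal D_z\cdot X^{h+\eps/4}x^{\theta-1}\log^2x\big)\,.
\end{equation}

\emph{Summing over the patterns.} The mean value of $\ell^{\alpha j_\ell}$ for $\PP_C$ is
$$1+\sum_{j\geq1}\PP_C(j_\ell\geq j)\big(\ell^{\alpha j}-\ell^{\alpha(j-1)}\big)\leq1+\frac{\kappa}{1-2^{-\eps}}\cdot\frac{\ell^\alpha-1}{\ell}\,.$$
By independence and \eqref{convex}, it follows that $\sum_z\PP(z)w(z)^\alpha\leq e^{O(y^\alpha)}$.

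For $k\in\mathcal D_z$, the integer $d=w(z)k$ is at most $X$ and has no prime factor above $y$. A given $d$ arises from $\ll\prod_{\ell\mid d}(bv_\ell(d)+2)\ll X^{\eps/4}$ pairs $(z,k)$. By Rankin's method and \eqref{convex}, the number of such $d$ is at most
$$X^{1-\alpha}\prod_{\ell\leq y}(1-\ell^{\alpha-1})^{-1}\leq X^{1-\alpha}(\log x)^{O(1)}e^{O(y^\alpha)}\,.$$
Since $X^{h+1+\eps/2}x^{\theta-1}\leq x^{-\eps/2}$, the error terms in \eqref{onepattern} add up to at most $X^{-\alpha}e^{O(y^\alpha)}$. So \eqref{oneside} gives
\begin{equation}\label{rankin}
\sum_z|\nu(z)-\PP(z)|\leq x^{-\eta\alpha}e^{O(y^\alpha)}\,.
\end{equation}

\emph{The choice of $\alpha$.} If $u\leq y^{1-\eps}$, we choose $\alpha$ with $y^\alpha=u$. Then \eqref{rankin} is at most $u^{-\eta u}e^{O(u)}\ll u^{-(\eta-\eps)u}$. Otherwise we choose $\alpha=1-\eps$. In this case $y^\alpha\log y<\log x$, so $e^{O(y^\alpha)}\ll x^\eps$ and \eqref{rankin} is $O(x^{-\eta+2\eps})$. In both cases the bound is $O\big((u^{-u}+x^{-1})^{\eta-2\eps}\big)$.

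By lemma~\ref{frob}, the pattern of $\p$ determines the valuations of the order of $(a\bmod\p)$ at all $\ell\leq y$. Fixing $y$ and letting $x\to\infty$ proves the first assertion. Grouping the patterns according to $m=\prod_{\ell\leq y}\ell^{n(\ell)}$ proves the second, with $3\eps$ in place of $\eps$.
\end{proof}

\section{The lower bound}\label{lower}

The limiting distribution gives positive mass to values of $m$ that are too large to occur for $\Np\leq x$. We bound this mass from below.

\begin{lem}\label{often}
Let $A$ be $\Gm$ or an absolutely simple abelian variety. Put $s=1$ in the first case and $s=b^2(b+1)$ in the second. For all $n\geq0$ and all large $Y$ we have
$$\PP(n_2\geq n)\gg2^{-sn}\qquad\text{and}\qquad\sum_{Y<\ell\leq2Y}\PP(n_\ell\geq1)\gg\frac1{\log Y}\,.$$
\end{lem}
\begin{proof}
It suffices to prove the first bound for large $n$.

\emph{The case $A=\Gm$.} By theorem~\ref{thmupper} these measures are the densities computed in \cite[sec.~5]{Perucca}. The formulas there show that $\PP(n_2>n)=1-D_2(a^{2^n},0)$ is a positive constant times $2^{-n}$ for large $n$, and that $\PP(n_\ell\geq1)=\ell/(\ell^2-1)$ for large $\ell$.

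\emph{The case of an abelian variety.} By the third part of theorem~\ref{known}, the values of $t_2$ on the elements acting trivially on $T_2$ include $2^eT_2$ for some $e$. By the second part, for large $n$ some $\sigma$ acts on $T_2$ as a scalar $\lambda$ with $v_2(\lambda-1)=n+e$. We may arrange that $t_2(\sigma)\notin2^{e+1}T_2$. Then $j_2(\sigma)=n+e$ and $n_2(\sigma)\geq n$. By lemma~\ref{frob} the same holds for all elements that agree with $\sigma$ on $K^{(2^{b(n+e)+1})}$. This proves the first bound.

For the second bound, let $\Lambda_\ell=(\F_\ell^\times)^c$, and let $q_\ell$ be the measure of the set of $\sigma$ having an eigenvalue in $\Lambda_\ell$ on $A[\ell]$. Put $x=Y^M$, where $M$ is a constant with $M(1-\theta)>2b^2$. We count in two ways the pairs $(\p,\ell)$ with $\p\notin S$, $\Np\leq x$, $Y<\ell\leq2Y$ and $\p\nmid\ell$, such that the Frobenius at $\p$ has an eigenvalue in $\Lambda_\ell$.

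For a given $\ell$, lemma~\ref{chebotarev} and \eqref{disc} give $q_\ell\Li(x)+O(\ell^{2b^2}x^\theta\log x)=(q_\ell+o(1))\Li(x)$ pairs. For a given $\p$, the characteristic polynomial $f_\p\in\Z[T]$ of the Frobenius is independent of $\ell$, and its roots have absolute value $\sqrt{\Np}$. So the field $E$ generated by one root of $f_\p(T^c)$ has degree at most $bc$ and satisfies $\log d_E\ll\log Y$. By lemma~\ref{chebotarev} with $L=E$, it has $\gg Y/\log Y$ primes of degree one with norm in $(Y,2Y]$, uniformly in $\p$. Hence $f_\p(T^c)$ has a root modulo $\ell$ for $\gg Y/\log Y$ of our primes $\ell$, and this root is non-zero if $\p\nmid\ell$. Comparing the two counts, we get
$$\sum_{Y<\ell\leq2Y}q_\ell\gg\frac{Y}{\log Y}\,.$$

The image of $G_K$ acting on $A[\ell]$ contains the scalars $\Lambda_\ell$. If an element has an eigenvalue in $\Lambda_\ell$, then its coset modulo $\Lambda_\ell$ contains an element with eigenvalue $1$. So the eigenvalue $1$ occurs with probability at least $q_\ell/\ell$. For large $\ell$, the third part of theorem~\ref{known} shows that, given the action of $\sigma$ on $A[\ell]$, the class of $t_\ell(\sigma)$ is uniformly distributed in $A[\ell]$. If $1$ is an eigenvalue, this class lies outside $(\sigma-1)A[\ell]$ with probability at least $1/2$, and then $n_\ell\geq1$. Thus $\PP(n_\ell\geq1)\geq q_\ell/(2\ell)$, which proves the second bound.
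\end{proof}

We will also use the following inequality. Consider finitely many independent events with probabilities $p_i\leq1/2$, and put $H=\sum p_i$. If $k\max p_i\leq H/2$, then the probability that exactly $k$ of them occur is at least
\begin{equation}\label{poisson}
\prod_i(1-p_i)\sum_{i_1<\dots<i_k}p_{i_1}\cdots p_{i_k}\;\geq\;e^{-2H}\,\frac{(H/2)^k}{k!}\,.
\end{equation}

\begin{proof}[Proof of theorems~\ref{intro1} and~\ref{intro3}]
The upper bounds are given by theorem~\ref{thmupper}. For the lower bounds, put $\gamma=1$ if $A$ is a split torus, and $\gamma=\dim A$ otherwise. The order of $(a\bmod\p)$ is at most $(4\Np)^\gamma$, so
\begin{equation}\label{mass}
\Delta(x,y)\geq\PP\Big(\prod_{\ell\leq y}\ell^{n_\ell}>(4x)^\gamma\Big)\,.
\end{equation}

\emph{Reduction to lemma~\ref{often}.} If the image of $a$ in $B$ has infinite order, then over a finite extension it maps to a point $a'$ of infinite order on an absolutely simple quotient of $B$. Otherwise a non-zero multiple of $a$ lies in the torus, and over a finite extension some character maps it to a point $a'$ of infinite order on $\Gm$. At almost all primes the order of the reduction of $a'$ divides that of $a$. Frobenius elements are dense and the functions $n_\ell$ are locally constant where defined. So on an open subgroup of $G_K$ the function $n_\ell$ for $a'$ is almost everywhere at most that for $a$.

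Restricting to an open subgroup costs only a constant factor in \eqref{mass}. In bounding its right-hand side, with $\gamma$ unchanged, we may therefore suppose that $A$ is as in lemma~\ref{often}. By lemma~\ref{indep} we may also suppose that the $n_\ell$ are independent. We prove the lower bound $(u^{-u}+x^{-1})^{\gamma s(1+\eps)}$, which suffices.

\emph{The case of small $y$.} Using only the prime $2$, lemma~\ref{often} shows that \eqref{mass} is $\gg x^{-\gamma s}$. This is enough if $y\leq u^{1+\eps}$, because then $x^{-1}=y^{-u}\geq u^{-(1+\eps)u}$. It is also enough if $y$ is bounded, because then $u^{-u}\ll x^{-1}$.

\emph{The case of large $y$.} Now let $y$ be large and $y>u^{1+\eps}$, so that $u^{-u}\geq x^{-1}$. Put $\delta=\eps/(2+2\eps)$; then $u<y^{1-2\delta}$. Consider the events $n_\ell\geq1$ for $y^{1-\delta}<\ell\leq y$. By lemmas~\ref{tail} and~\ref{often}, each has probability $O(y^{\delta-1})$, and the sum $H$ of their probabilities satisfies $1\ll H\ll1$. Let
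$$k=\Big\lfloor\frac{\gamma(u+1)}{1-\delta}\Big\rfloor+1\,.$$
If $k$ of the events occur, then $\prod_{\ell\leq y}\ell^{n_\ell}>y^{\gamma(u+1)}\geq(4x)^\gamma$. Since $ky^{\delta-1}\ll y^{-\delta}$, we may apply \eqref{poisson}. We find that \eqref{mass} is $\gg(H/2k)^k\gg u^{-\gamma(1+\eps)u}$, because $1/(1-\delta)<1+\eps$.
\end{proof}

\section{Arbitrary sets of primes}\label{sets}

We return to an element $a\in K^\times$ which is not a root of unity.

\begin{proof}[Proof of theorem~\ref{intro2}]
\emph{The condition is sufficient.} Fix $0<\delta<1/2$, and let $\Sigma'$ be the set of primes in $\Sigma(x)$ larger than $x^\delta$. Let $R(x)$ be the number of primes $\p$ of norm at most $x$ such that some $\ell\in\Sigma'$ divides the order of $(a\bmod\p)$. By the triangle inequality,
$$\Delta_{\Sigma(x)}(x)\leq\Delta(x,x^\delta)+2\sum_{\ell\in\Sigma'}\PP(n_\ell\geq1)+\frac{2R(x)}{\Li(x)}\,.$$
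By theorem~\ref{intro1} the first term is $O(\delta)+o(1)$. The second tends to zero by lemma~\ref{tail} and the hypothesis.

Apart from $O(\sqrt x)$ exceptions, a prime counted by $R(x)$ has prime norm $p\equiv1\pmod\ell$ for some $\ell\in\Sigma'$. By the Brun--Titchmarsh inequality, the primes $\ell\leq x^{1-\delta}$ contribute
$$\ll\frac{x}{\delta\log x}\sum_{\ell\in\Sigma'}\frac1\ell=o\Big(\frac{x}{\log x}\Big)\,.$$
If $\ell>x^{1-\delta}$, then $p=k\ell+1$ with $k<x^\delta$. For each such $k$, the upper bound sieve \cite[thm.~3.12]{HR} gives $O\big(x/(\varphi(k)\log^2x)\big)$ primes $\ell\leq x/k$ with $k\ell+1$ prime. For large $x$ the sum over $k$ is $O(\delta x/\log x)$. Hence $\limsup\Delta_{\Sigma(x)}(x)\ll\delta$, and we let $\delta$ tend to zero.

\emph{The condition is necessary.} Suppose that for some $\delta>0$ and arbitrarily large $x$ the sum in the statement is at least $H_0>0$. For these $x$, choose a set $I\subseteq\Sigma(x)$ of primes larger than $x^\delta$ with $H_0\leq\sum_{\ell\in I}1/\ell\leq H_0+1$. On the subgroup $G_F$ of lemma~\ref{indep}, the events $n_\ell\geq1$ are independent. For large $\ell$ they have probability $\ell/(\ell^2-1)$, by \cite[thm.~1]{Perucca} applied over $F$. By \eqref{poisson}, the probability that exactly $\lfloor1/\delta\rfloor+1$ of the events with $\ell\in I$ occur is bounded away from zero. When this happens we have $\prod_{\ell\in\Sigma(x)}\ell^{n_\ell}>x$, whereas $\pi_{\Sigma(x)}(x,m)=0$ for $m>x$. So $\Delta_{\Sigma(x)}(x)$ does not tend to zero.
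\end{proof}

\end{document}
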